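# Order closed convex sets and Fatou duality in Banach lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Banach lattices with the countable sup property in which every order closed convex set is closed for the order continuous dual. Either the norm is order continuous, or every bounded sequence has an order convergent sequence of convex blocks. This solves the Fatou duality problem of Biagini–Frittelli and Owari for all Banach function spaces over σ-finite measures. For continuous real-valued convex functionals the answer is different. It is given by Corson's property (C), and it is positive on every Orlicz space. Without the countable sup property, the statement for L<sup>∞</sup>-spaces is equivalent to the existence of a medial limit, and so is independent of ZFC. We also answer a question of Deng and de Jeu on embedded sequences.

## 1. Introduction

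Let $X$ be a real Banach lattice whose order continuous dual $Z=X_n^\sim$ separates points, and write $\sigma=\sigma(X,Z)$. The lattice has the *countable sup property* (CSP) if every set with a supremum has a countable subset with the same supremum. Separable Banach lattices and Banach function spaces over σ-finite measures have the CSP.

Deng and de Jeu [DJ, Corollary 5.14], extending [GLX1, Theorem 4.1], deduced the following from their theorem on embedded sequences. Under the CSP, every point in the σ-closure of a convex set is the unbounded order (uo) limit of a sequence in the set. In a function space this is an almost everywhere limit. Convex duality calls for *dominated* limits, that is, order limits. The problem is to decide which lattices have the property

> **(P)** Every order closed convex subset of $X$ is σ-closed.

Separation of points is necessary for (P), since $\{0\}$ is order closed.

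A proper convex functional $\rho:X\to(-\infty,\infty]$ has the *Fatou property* if $\rho(x)\le\liminf\rho(x_n)$ whenever $x_n\to x$ in order. It is *representable* if it is a supremum of functionals $z(\cdot)-c$ with $z\in Z$ and $c\in\mathbb R$. Whether the Fatou property implies representability is a basic question for risk measures. It originates in [BF] and was posed by Owari [O]; see [TL, Problems 1.1 and 1.2].

### Previous results

- Property (P) is classical for order continuous norms (Mazur) and for $L^\infty$ over a probability space (Grothendieck).
- An Orlicz space $L^\Phi$ over an atomless probability space has (P) exactly when $\Phi$ or its conjugate satisfies $\Delta_2$. This is due to Delbaen and Owari [DO] and to Gao, Leung and Xanthos [GLX2]. The counterexamples in [GLX2] are allowed to take the value $+\infty$. Positive results on general Orlicz spaces use extra assumptions, such as law invariance [GLMX].
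- The most general result we know is due to Tantrawan and Leung [TL]. They assume that $X$ is monotonically complete, has a strictly positive order continuous functional, and has the "order subsequence splitting property". Then (P) holds exactly when $X$ or $X^*$ has order continuous norm.
- For $L^\infty$ without σ-finiteness, positive results cover solid convex sets, and monotone convex sets with an additional sensitivity property [LMS, MMS].

### New results

A *convex block* of $(x_n)$ is a sequence $y_j\in\operatorname{conv}\{x_n:n\in F_j\}$, where $F_1<F_2<\cdots$ are nonempty finite subsets of $\mathbb N$. Consider the property

> **(K)** Every norm bounded sequence has an order convergent convex block.

Delbaen and Owari proved (K) for duals of $\Delta_2$-Orlicz spaces and deduced (P) for these spaces. We show that, apart from order continuity, this is the only way in which (P) can hold.

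**Theorem 1.** *Let $X$ have the CSP and let $Z$ separate points. The following are equivalent.*

1. *$X$ has (P).*
2. *Every proper convex functional with the Fatou property is representable.*
3. *The norm of $X$ is order continuous, or $X$ has (K).*

No order completeness or splitting property is assumed. In Section 4 we deduce that weak $L^p$ fails (P) for $1<p<\infty$. Thus the criterion of [TL] is false without its splitting hypothesis.

Next we treat real-valued functionals. A locally convex space has Corson's *property (C)* [C] if a family of closed convex sets has a common point whenever each countable subfamily does.

**Theorem 2.** *Let $X$ be σ-Dedekind complete with the CSP, and let $Z$ separate points. The following are equivalent.*

1. *Every norm continuous convex $\rho:X\to\mathbb R$ with the Fatou property is representable.*
2. *The same holds for those $\rho$ that are also increasing and sublinear.*
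3. *The space $(Z,\sigma(Z,X))$ has property (C).*

*These conditions hold for every Orlicz space over a probability space, and for $L^{p,\infty}[0,1]$ with $1<p<\infty$. They fail for some Banach sequence space.*

Real-valued monotone convex functionals on Banach lattices are automatically continuous (see [BF]). Hence **on every Orlicz space, every real-valued convex risk measure with the Fatou property is representable.**

Finally we drop the CSP. Order closedness always refers to nets. Medial limits, defined in Section 6, exist under the continuum hypothesis by a theorem of Mokobodzki [M]. Larson [L] proved that it is consistent with ZFC that none exists.

**Theorem 3.** *The following are equivalent.*

1. *A medial limit exists.*
2. *For every localizable measure $\mu$, every order closed convex subset of $L^\infty(\mu)$ is weak\* closed.*
3. *Every order closed linear subspace of the $\ell^\infty$-sum of continuum many copies of $L^\infty[0,1]$ is weak\* closed.*

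*In particular, if ZFC is consistent, then (2) is independent of ZFC.*

Section 7 answers the question in [DJ, Remark 5.7] and shows that the CSP cannot be dropped from [DJ, Theorem 5.16].

## 2. Preliminaries

A net $x_\alpha$ converges to $x$ *in order* if there is a net $v_\beta\downarrow0$ such that, for each $\beta$, eventually $|x_\alpha-x|\le v_\beta$. We use the following standard facts; see [AB] for background.

- An order convergent net has an order bounded tail.
- Convex blocks of an order convergent sequence converge in order to the same limit.
- Order closed subsets of a Banach lattice are norm closed.
- Under the CSP, sequentially order closed sets are order closed.
- $Z$ is a band in $X^*$.
- A convex set has the same closure for $\sigma$ as for the seminorms $x\mapsto\varphi(|x|)$, $\varphi\in Z_+$. This follows from Kaplan's theorem [AB, Theorem 2.33].

We write $I_u$ for the ideal generated by $u$. In Sections 2–5, $X$ has the CSP and $Z$ separates points.

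**Lemma 2.1.**

(a) *For each $e\in X$, some $\varphi\in Z_+$ is strictly positive on the band generated by $e$.*

(b) *If $X$ is σ-Dedekind complete, every order bounded sequence has an order convergent convex block.*

*Proof.* (a) For $\varphi\in Z_+$, the set $N_\varphi=\{x:\varphi(|x|)=0\}$ is a band, and $\varphi$ is strictly positive on $N_\varphi^d$. The union $J=\bigcup_\varphi N_\varphi^d$ is an ideal with $J^d=\bigcap_\varphi N_\varphi=\{0\}$. Hence $|e|=\sup(J\cap[0,|e|])$. By the CSP, $|e|=\sup_j e_j$ with $e_j\in N_{\varphi_j}^d$. Take $\varphi=\sum_j2^{-j}\varphi_j/(1+\|\varphi_j\|)$.

(b) Let $|x_n|\le e$, and take $\varphi$ as in (a). By Kakutani's theorem, $I_e$ is a space of continuous functions on which $\varphi$ is a finite measure. Weak compactness and Mazur's lemma in $L^2(\varphi)$ give a convex block $(y_j)$ with $\varphi(|y_{j+1}-y_j|)\le2^{-j}$. Since $\varphi$ is order continuous,
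$$\varphi\Big(\sup_{k\ge j}y_k-\inf_{k\ge j}y_k\Big)\le 2^{1-j}.$$
Strict positivity gives $\limsup y_j=\liminf y_j$. ∎

## 3. Proof of Theorem 1

Conditions (1) and (2) are equivalent by the Fenchel–Moreau theorem. Use sublevel sets in one direction and convex indicator functions in the other.

### 3.1. Necessity

Suppose that the norm is not order continuous. By the CSP, there is a sequence $u_n\downarrow0$ with $\|u_n\|\ge1$. Let $(f_n)$ be a norm bounded sequence in $X_+\setminus\{0\}$. For $b,c\in\ell^1_+$ put
$$S(b,c)=\sum_n(b_nu_n+c_nf_n),\qquad G(b,c)=\sum_n\sqrt{b_nc_n},$$
and let
$$D=\{S(b,c):G(b,c)\ge1\}.$$
The function $G$ is concave and positively homogeneous. So $D$ is convex, and clearly $0\notin D+X_+$.

The set $D$ contains $ku_n+f_n/k$ for all $k,n$. Letting first $n$ and then $k$ tend to infinity gives
$$0\in\overline D^{\,\sigma}.\tag{3.1}$$
This use of two scales comes from [GLX2, TL], where the construction is based on disjoint copies of $\ell^\infty$ and $\ell^1$. Here $(f_n)$ is arbitrary.

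Since $S(b,c)\ge(b_1+\dots+b_N)u_N$ for every $N$, we have
$$\|b\|_1\le\|S(b,c)\|.\tag{3.2}$$
The Cauchy–Schwarz inequality bounds the tail $\sum_{n>N}\sqrt{b_nc_n}$ by $\|b\|_1^{1/2}(\sum_{n>N}c_n)^{1/2}$. This gives:

(3.3) *If $(b^\alpha)$ is bounded in $\ell^1_+$, $b^\alpha\to b$ coordinatewise, and $c^\alpha\to c$ in norm, then $G(b^\alpha,c^\alpha)\to G(b,c)$.*

**Lemma 3.1.** *Suppose that $(f_n)$ has no order bounded convex block. Let $S(b^\alpha,c^\alpha)\le h_\alpha$, where $h_\alpha\to h$ in order. Then there are $b,c\in\ell^1_+$ such that $S(b,c)\le h$ and $G(b^\alpha,c^\alpha)\to G(b,c)$ along a subnet. In particular, $D+X_+$ is order closed.*

*Proof.* Passing to a tail, assume that $h_\alpha\le v$. We claim that
$$R=\Big\{c\in\ell^1_+:\sum_n c_nf_n\le v\Big\}$$
is relatively norm compact. Each coordinate is bounded on $R$, since $c_n\le\|v\|/\|f_n\|$. Suppose that the tails of the elements of $R$ are not uniformly small. Then there are $\varepsilon>0$, finite sets $F_1<F_2<\cdots$, and $c^j\in R$ with $\sum_{n\in F_j}c^j_n\ge\varepsilon$. Normalising these coefficients gives a convex block of $(f_n)$ in $[0,v/\varepsilon]$. This contradiction proves the claim.

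By the claim and (3.2), we can pass to a subnet along which $c^\alpha\to c$ in norm and $b^\alpha\to b\in\ell^1_+$ coordinatewise. Taking order limits gives $\sum_{n\le N}(b_nu_n+c_nf_n)\le h$ for every $N$. Thus $S(b,c)\le h$, and (3.3) completes the proof. ∎

**Lemma 3.2.** *Suppose that $X_+$ is σ-closed, and that $(f_n)$ is increasing and has no supremum. Then $D$ is order closed.*

*Proof.* Let $S(b^\alpha,c^\alpha)\to h$ in order, with $G(b^\alpha,c^\alpha)\ge1$. On a tail, $S(b^\alpha,c^\alpha)\le v$. Thus $\|b^\alpha\|_1\le\|v\|$ and $\|c^\alpha\|_1\le\|v\|/\|f_1\|$. Pass to a subnet along which $b^\alpha\to b$ and $c^\alpha\to c$ coordinatewise, and $\|c^\alpha\|_1\to\|c\|_1+t$ for some $t\ge0$.

For $z\in Z$ we have $z(u_n)\to0$. The sequence $z(f_n)$ converges, being a difference of bounded monotone sequences. Therefore
$$z(h)=z(S(b,c))+t\lim_nz(f_n).$$
If $t>0$, then $f_n$ σ-converges to $(h-S(b,c))/t$. Since $X_+$ is σ-closed, this limit is the supremum of $(f_n)$, a contradiction.

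So $t=0$. Then $h=S(b,c)$ and $c^\alpha\to c$ in norm. By (3.3), $h\in D$. ∎

Now assume (P) as well. Given a bounded sequence $(x_n)$, take $f_n=|x_n|+u_1$. By (3.1), $D+X_+$ is not σ-closed, so it is not order closed. By Lemma 3.1, $(f_n)$ has an order bounded convex block. Hence so does $(x_n)$.

Property (P) also makes $X_+$ σ-closed. So (3.1) and Lemma 3.2 show that every bounded increasing sequence in $X_+\setminus\{0\}$ has a supremum. Thus $X$ is σ-Dedekind complete, and Lemma 2.1(b) gives (K). This proves (1)⇒(3).

### 3.2. Sufficiency

If the norm is order continuous, then $Z=X^*$ and (P) follows from Mazur's theorem. So assume (K).

**Step 1.** *If $A$ is bounded and convex, each $x\in\overline A^{\,\sigma}$ is the order limit of a sequence in $A$.*

We use the selection scheme of [DJ, Theorem 4.1]. Assume that $x=0$. By Kaplan's theorem and Lemma 2.1(a), we can choose $x_n\in A$ and $\varphi_n\in Z_+$ inductively so that:

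- $\varphi_k(|x_n|)\le1/n$ for $k<n$;
- $\varphi_n$ is strictly positive on the band generated by $x_n$.

Some convex block of $(x_n)$ converges in order, say to $y$. Then $\varphi_k(|y|)=0$, so $|y|\wedge|x_k|=0$ for every $k$. But $y$ lies in the band generated by the $x_k$. Hence $y=0$.

**Step 2.** *If $A,A'$ are disjoint, nonempty, bounded, order closed and convex, then $\sup_{A'}z<\inf_Az$ for some $z\in Z$.*

Otherwise $0\in\overline{A-A'}^{\,\sigma}$ by the Hahn–Banach theorem. Step 1 gives $a_n\in A$ and $a_n'\in A'$ with $a_n-a_n'\to0$ in order. Some convex block of $(a_n)$ converges in order to a point $a\in A$. The block of $(a_n')$ with the same coefficients also converges to $a$. So $a\in A'$, a contradiction.

**Step 3.** *The σ-closure $U$ of the unit ball is norm bounded.*

Otherwise choose $x^j\in U$ with $\|x^j\|\ge4^j$. By Step 1, $x^j$ is the order limit of a sequence $(x^j_n)_n$ in the unit ball. The bounded sequence $w_n=\sum_j2^{-j}|x^j_n|$ has a convex block bounded above by some $w$. The corresponding block of $(x^j_n)_n$ lies in $[-2^jw,2^jw]$ and converges to $x^j$. Thus $\|w\|\ge2^j$ for all $j$, which is impossible.

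**Step 4.** We adapt the Banach–Dieudonné argument, with Step 2 in place of compactness. Let $C$ be nonempty, convex and order closed, with $0\notin C$. By translation, it suffices to show that $0\notin\overline C^{\,\sigma}$. Since $C$ is norm closed and $U$ is bounded, we may rescale $C$ so that $C\cap U=\emptyset$.

We construct $z_n\in Z$ with $\|z_n\|\le1/n$ such that, for all $n\ge1$,
$$C\cap nU\cap\{x:z_k(x)\le1\text{ for all }k<n\}=\emptyset.\tag{3.4}$$
This holds for $n=1$. Given (3.4) for $n$, the set
$$A=C\cap(n+1)U\cap\{x:z_k(x)\le1\text{ for all }k<n\}$$
is bounded, convex, order closed and disjoint from $nU$. If $A$ is empty, take $z_n=0$. Otherwise Step 2 gives $z_n$ with $\sup_{nU}z_n\le1<\inf_Az_n$. In both cases $\|z_n\|\le1/n$, and (3.4) holds for $n+1$.

The operator $Tx=(z_n(x))_n$ maps $X$ into $c_0$, and $\|Tx\|>1$ on $C$ by (3.4). Separating $T(C)$ from the unit ball of $c_0$ gives $\lambda\in\ell^1$ with $\sum_n\lambda_nz_n\ge1$ on $C$. This functional belongs to $Z$, so $0\notin\overline C^{\,\sigma}$. Theorem 1 is proved. ∎

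## 4. Consequences of Theorem 1

**Corollary 4.1.** *A separable Banach lattice has (P) if and only if its norm is order continuous.*

*Proof.* Property (K) implies σ-Dedekind completeness, because an order limit of a convex block of an increasing sequence is its supremum. A separable σ-Dedekind complete Banach lattice has order continuous norm [LT, Propositions 1.a.7 and 1.a.8]. ∎

Let $X$ be a Banach function space over a probability space, with $L^\infty\subset X\subset L^1$. A *coherent risk measure* is a decreasing sublinear $\rho:X\to(-\infty,\infty]$ with $\rho(0)=0$ and $\rho(h+t)=\rho(h)-t$ for constants $t$.

**Corollary 4.2.** *Every coherent risk measure on $X$ with the Fatou property is representable if and only if $X$ has order continuous norm or has (K).*

*Proof.* Sufficiency follows from Theorem 1. Suppose that both conditions fail. Then $X$ is infinite-dimensional, so we can partition the probability space into three sets of positive measure. Each condition is stable under finite direct sums. Hence, for one of the three sets $A$, both conditions fail in $1_{A^c}X$.

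By Lemma 2.1(b), we can choose $(u_n)$ and $(f_n)$ in $1_{A^c}X$ as in Lemma 3.1. Put
$$\mathcal A=\{h:h\ge S(b,c)-G(b,c)1_A\text{ for some }b,c\in\ell^1_+\}.$$
This is a convex cone containing $X_+$. It is order closed by Lemma 3.1, applied on $A^c$.

The cone contains $ku_n+f_n/k-1_A$ for all $k,n$, so $-1_A\in\overline{\mathcal A}^{\,\sigma}$. But $-1_A\notin\mathcal A$, since $S(b,c)\le0$ forces $b=c=0$.

Members of $\mathcal A$ are nonnegative on $A^c$. So $\rho(h)=\inf\{t:h+t\in\mathcal A\}$ never equals $-\infty$ and vanishes at $0$. It is a coherent risk measure with $\{\rho\le t\}=\mathcal A-t$. Thus it has the Fatou property and is not representable. ∎

**Corollary 4.3.** *For $1<p<\infty$, the space $L^{p,\infty}[0,1]$ fails (P).*

*Proof.* We use the equivalent quasi-norm $\sup_{s>0}s\,|\{|f|>s\}|^{1/p}$. The norm is not order continuous, so it suffices to disprove (K).

Enumerate all finite strings of successive nonempty finite subsets of $\mathbb N$ as $(F_{j,1}<\dots<F_{j,d_j})$, $j\ge1$. Choose $t_j>0$ with $t_{j+1}\le t_j/2$ and $\sum_jd_jt_j\le1$. Choose pairwise disjoint sets $A_{j,i}$, $i\le d_j$, of measure $t_j$. Define, pointwise,
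$$f_n=\sum_{(j,i):\,n\in F_{j,i}}t_j^{-1/p}1_{A_{j,i}}.$$
For each $j$ at most one $i$ occurs. Hence $|\{f_n>s\}|\le\sum_{t_j<s^{-p}}t_j\le2s^{-p}$, and $(f_n)$ is bounded.

Let $g_i\in\operatorname{conv}\{f_n:n\in F_i\}$ be a convex block. Given $d$, let $j$ be the index of the string $(F_1,\dots,F_d)$. Then $g_i=t_j^{-1/p}$ on $A_{j,i}$ for $i\le d$. So an upper bound of $(g_i)$ would have quasi-norm at least $d^{1/p}$ for every $d$. ∎

The space $L^{p,\infty}[0,1]$ is monotonically complete. It satisfies an upper $p$-estimate, so its norm dual has order continuous norm. Thus the splitting hypothesis in [TL] cannot be removed.

## 5. Proof of Theorem 2

Subsets of $Z$ carry the topology $\sigma(Z,X)$. The implication (1)⇒(2) is trivial.

### (3)⇒(1)

Fix $x_0\in X$ and $r<\rho(x_0)$. For $u\ge|x_0|$, consider the closed convex set
$$H_u=\{z\in Z:r+z(x-x_0)\le\rho(x)\text{ for all }x\in I_u\}.$$
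We claim that it is nonempty.

With its order unit norm, $I_u$ satisfies the hypotheses of Theorem 1, and it has (K) by Lemma 2.1(b). So $\rho|_{I_u}$ is representable. Hence there is an order continuous $\psi$ on $I_u$ with $r+\psi(x-x_0)\le\rho(x)$ there.

Since $\rho$ is bounded above near $x_0$, the functional $\psi$ is bounded for the norm of $X$, and so are $\psi^\pm$. The formulas
$$x\longmapsto\sup_k\psi^\pm(x\wedge ku)\qquad(x\in X_+)$$
give the minimal positive extensions of $\psi^\pm$ to $X$. Interchanging suprema shows that they are order continuous. Their difference lies in $H_u$, which proves the claim.

Any countably many principal ideals of a Banach lattice lie in a single principal ideal. So any countably many $H_u$ have a common point. By property (C), some $z$ lies in every $H_u$. Then $r+z(\cdot-x_0)$ is a minorant of $\rho$ with value $r$ at $x_0$. Thus $\rho$ is representable.

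### (2)⇒(3)

Suppose that (C) fails. Then there is a family $\mathcal H$ of nonempty closed convex sets that is stable under countable intersections and has empty intersection. Some ball $NB_Z$ meets every member of $\mathcal H$. Otherwise, choosing a member that misses $NB_Z$ for each integer $N$ would give an empty countable intersection. So we may assume that all members lie in $NB_Z$.

For $H\in\mathcal H$ put
$$\widetilde H=\{y\in Z_+:\|y\|\le N,\ H\cap[-y,y]\ne\emptyset\}.$$
This set is nonempty and convex. To see that it is closed, let $y_\alpha\in\widetilde H$ converge to $y\in Z$, and choose $z_\alpha\in H\cap[-y_\alpha,y_\alpha]$. A weak\* cluster point of $(z_\alpha)$ in $X^*$ lies in $[-y,y]\subset Z$, and hence in $H$.

The sets $\widetilde H$ have no common point. If $y$ were one, the compact sets $H\cap[-y,y]$ would have the finite intersection property, and $\bigcap\mathcal H$ would be nonempty.

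Define
$$p_H(x)=\sup_{y\in\widetilde H}y(x),\qquad p(x)=\inf_{H\in\mathcal H}p_H(x).$$
Each $p_H$ is increasing, sublinear and $N$-Lipschitz, and has the Fatou property. Since $\mathcal H$ is stable under countable intersections, on any countable subset of $X$ the function $p$ agrees with a single $p_H$. So $p$ has the same four properties.

If $p$ were representable, homogeneity would give $z\in Z$ with $z\le p$. By the Hahn–Banach theorem, $z$ would lie in every $\widetilde H$. So (2) fails.

### Orlicz spaces and weak $L^p$

Let $X=L^\Phi$ over any probability space, and let $\Psi$ be the conjugate Young function, so that $Z=L^\Psi$. The set
$$W=\{(g,h)\in L^1\times L^1:\Psi(|g|)\le h\}$$
is convex and norm closed, hence weakly closed. The space $L^1\times L^1$ is weakly compactly generated, and such spaces are weakly Lindelöf [T]. So $W$ is weakly Lindelöf.

We show that $\pi(g,h)=g$ is continuous from $(W,\text{weak})$ to $(Z,\sigma(Z,X))$. Let $(g_\alpha,h_\alpha)\to(g,h)$ weakly in $W$, and let $f\in X$. After scaling, $\Phi(|f|)$ is integrable. On $\{|f|\le k\}$ we use weak convergence of $g_\alpha$. On its complement we use Young's inequality $|fg_\alpha|\le\Phi(|f|)+h_\alpha$ and weak convergence of $h_\alpha$. This gives
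$$\limsup_\alpha\Big|\int f(g_\alpha-g)\Big|\le2\int_{\{|f|>k\}}\big(\Phi(|f|)+h\big).$$
The right side tends to $0$ as $k\to\infty$, so $\pi$ is continuous.

Thus $Z=\bigcup_nn\pi(W)$ is Lindelöf, and therefore has (C).

For $X=L^{p,\infty}[0,1]$, the space $Z=L^{p',1}[0,1]$ is norm separable. So it is again Lindelöf.

### A sequence space where the conditions fail

Let $\mathcal T$ be the tree of finite binary strings, and let $[s]\subset2^{\mathbb N}$ be the cylinder determined by $s\in\mathcal T$. Let $X$ consist of the $x\in\mathbb R^{\mathcal T}$ with
$$\|x\|=\sup_{t\in2^{\mathbb N}}\sum_{n\ge0}|x(t|n)|<\infty.$$
Put
$$\hat x(t)=\sum_{n\ge0}x(t|n),\qquad p(x)=\inf\{r:\hat x\le r\text{ outside a meagre set}\}.$$
The functional $p$ is increasing, sublinear and $1$-Lipschitz. If $x_k\to x$ in order, then $\hat x_k\to\hat x$ pointwise by dominated convergence. Outside one meagre set, $\hat x_k\le p(x_k)$ for all $k$. So $p$ has the Fatou property.

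Suppose that $z\in Z$ and $z\le p$. Then $z\ge0$, and $z(x)=r$ whenever $\hat x=r$ outside a meagre set. For the unit vectors this gives $z(e_\emptyset)=1$ and $z(e_s)=z(e_{s0})+z(e_{s1})$. Hence $z(e_s)=\nu([s])$ for a Borel probability measure $\nu$.

There is a countable dense $\nu$-null set, and hence a dense open set $O$ with $\nu(O)<1$. Write $O$ as a disjoint union of cylinders $[s]$, $s\in A$. Then $x=1_A$ has norm one and $\hat x=1_O$, so $z(x)=1$. But order continuity gives
$$z(x)=\sum_{s\in A}z(e_s)=\nu(O)<1.$$
So $p$ is not representable. Theorem 2 is proved. ∎

## 6. Proof of Theorem 3

Let $Q=[-1,1]^{\mathbb N}$, with the product topology. Call $m\in(\ell^\infty)^*$ *barycentric* if, for every Borel probability measure $\nu$ on $Q$, the function $m|_Q$ is $\nu$-measurable and
$$\int m\,d\nu=m\Big(\Big(\int t_n\,d\nu(t)\Big)_n\Big).\tag{6.1}$$
By linearity, (6.1) then holds for signed measures. The barycentric functionals form a norm closed subspace containing $\ell^1$. If $m$ is barycentric and $s\in Q$, then $t\mapsto m(st)$ is barycentric, as one sees by taking image measures.

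A *medial limit* is a positive barycentric functional that vanishes on $c_0$ and satisfies $m(\mathbf1)=1$.

The implication (2)⇒(3) is trivial.

### (1)⇒(2)

Medial limits are a known substitute for subsequence arguments when there is no dominating measure [M, N]. We need to realise them as order limits.

**Lemma 6.1.** *Let $m$ be a medial limit. There is a single net $(a^\alpha)$ of finitely supported probability vectors with the following property. For every probability measure $P$ and every bounded sequence $(f_n)$ in $L^\infty(P)$, the net $\sum_na^\alpha_nf_n$ converges in order to $\omega\mapsto m((f_n(\omega))_n)$.*

*Proof.* Let $\mathcal L$ be the family of nonempty compact sets $L\subset Q$ such that $m|_L$ is continuous. It is stable under finite unions.

Fix $L\in\mathcal L$ and $N\in\mathbb N$. For every signed measure $\nu$ on $L$, (6.1) gives
$$\int m\,d\nu\le\sup_{n\ge N}\int t_n\,d\nu.$$
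By the Hahn–Banach theorem in $C(L)$, there is a finitely supported probability vector $a^{L,N}$ with
$$\Big|\sum_na^{L,N}_nt_n-m(t)\Big|\le1/N\qquad(t\in L).$$
Direct the pairs $(L,N)$ by inclusion and size.

Given $(f_n)$, we may assume that $f=(f_n)_n$ takes values in $Q$. By Lusin's theorem for the law of $f$, there are $L_1\subset L_2\subset\cdots$ in $\mathcal L$ with $P(f\in L_j)\to1$. For $(L,N)\ge(L_j,j)$,
$$\Big|\sum_na^{L,N}_nf_n-m\circ f\Big|\le\frac1j+2\cdot1_{\{f\notin L_j\}}.$$
The right side decreases to $0$ in $L^\infty(P)$. ∎

For localizable $\mu$, the space $L^\infty(\mu)$ is an $\ell^\infty$-sum of spaces $L^\infty(P_i)$, $i\in I$, where the $P_i$ are probability measures. A bounded net in this sum converges in order exactly when every coordinate does, because $\limsup$ and $\liminf$ are computed coordinatewise.

Let $C$ be convex and order closed. By the Krein–Šmulian theorem, we may assume that $C$ is bounded. Let $x$ be in its weak\* closure, and let $F\subset I$ be finite. Mazur's theorem in $\bigoplus_{i\in F}L^1(P_i)$ gives a sequence $x_n\in C$ converging to $x$ almost everywhere in each coordinate $i\in F$.

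By Lemma 6.1, $\sum_na^\alpha_nx_n$ converges in order in *every* coordinate. Its limit $y_F$ therefore belongs to $C$. Since $m$ extends the ordinary limit, $y_F$ agrees with $x$ in the coordinates from $F$.

The bounded net $(y_F)_F$ thus converges in order to $x$. Hence $x\in C$.

### (3)⇒(1)

Let $\Theta$ be the set of Borel maps $\theta=(\theta_n)_n:[0,1]\to Q$. It has the cardinality of the continuum. Put $M=\ell^\infty(\Theta;L^\infty[0,1])$, and define
$$T:\ell^1\to M,\qquad(Ta)_\theta=\sum_na_n\theta_n.$$
The constant maps $\theta$ show that $T$ is an isometry.

Its range $V$ is not weak\* closed. Indeed, suppose that a weak\* cluster point of $(Te_n)$ were $Ta$. The constant maps with values $e_k$ would give $a_k=0$ for all $k$. The constant map with value $\mathbf1$ would give $\sum_ka_k=1$.

By (3), there is a bounded net $(a^\alpha)$ in $\ell^1$ such that $Ta^\alpha$ converges in order to some $g\notin V$. Put $q_\alpha(t)=\sum_na^\alpha_nt_n$. The constant maps show that $q_\alpha$ converges pointwise on $Q$ to some $m\in(\ell^\infty)^*$.

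*We claim that $m$ is barycentric and that $g_\theta=m\circ\theta$ for all $\theta$.* Set
$$w_\alpha(t)=\sup_{\beta,\gamma\ge\alpha}|q_\beta(t)-q_\gamma(t)|.$$
Then $|m-q_\alpha|\le w_\alpha$ everywhere. The function $w_\alpha$ is a pointwise supremum of continuous functions on a second countable space. So it is the pointwise supremum of countably many of them. It follows that $w_\alpha\circ\theta$ is the lattice supremum, in $L^\infty[0,1]$, of the functions $|q_\beta\circ\theta-q_\gamma\circ\theta|$ with $\beta,\gamma\ge\alpha$.

Order convergence now gives $w_\alpha\circ\theta\downarrow0$ in $L^\infty[0,1]$. Thus $\int w_\alpha\,d\nu\to0$, where $\nu$ is the law of $\theta$. Choosing $\alpha_j$ with $\int w_{\alpha_j}\,d\nu\le2^{-j}$ shows that $q_{\alpha_j}\to m$ almost everywhere. So $m$ is $\nu$-measurable, and $q_\alpha\to m$ in $L^1(\nu)$. This gives $g_\theta=m\circ\theta$, and (6.1) passes from $q_\alpha$ to $m$. Every Borel probability measure on $Q$ is the law of some $\theta$, so the claim follows.

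Since $g\notin V$, we have $m\notin\ell^1$. Subtracting the vector $(m(e_n))_n\in\ell^1$ leaves a nonzero barycentric functional $m_0$ that vanishes on $c_0$.

Choose $s^j\in Q$ with $m_0(s^j)\to\|m_0\|$, and put $m_j(t)=m_0(s^jt)$. Each $m_j$ is barycentric. The functional $|m_0|-m_j$ is positive, so its norm is its value at $\mathbf1$, namely $\|m_0\|-m_0(s^j)$. This tends to $0$, so $|m_0|$ is barycentric. It also vanishes on the ideal $c_0$. Hence $|m_0|/\|m_0\|$ is a medial limit. Theorem 3 is proved. ∎

## 7. Two complements to the paper of Deng and de Jeu

By [DJ, Theorem 5.16], under the CSP the uo-closed sets are exactly the closed sets of the uo-Lebesgue topology, when that topology exists. On $L^\infty(\mu)$ it is the topology of local convergence in measure. Without convexity, there is a counterexample in ZFC to the version without the CSP.

**Proposition 7.1.** *The space in Theorem 3(3) contains a countable, bounded, uo-closed set that is not closed for local convergence in measure.*

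*Proof.* Let $\mathcal I=\{S\subset\mathbb N:\sum_{n\in S}1/n<\infty\}$, and index the summands by $\mathcal I\cup\{*\}$. In $[0,1]$, choose independent sets $E_n$ of measure $1/(n+1)$, and independent sets $R_n$ of measure $1/2$. Define
$$x_n(*)=1_{E_n},\qquad x_n(S)=1_S(n)\,1_{R_n}\quad(S\in\mathcal I).$$
A finite union of members of $\mathcal I$ has infinite complement. So $0$ is in the closure of $\{x_n:n\in\mathbb N\}$, although no $x_n$ is zero.

Suppose that a net $(x_{n_\alpha})$ uo-converges to a point outside this set. It then converges in order, being bounded, and $n_\alpha\to\infty$. In the coordinate $*$ its limit is $0$. So, for some $\alpha_0$, the set $S=\{n_\alpha:\alpha\ge\alpha_0\}$ satisfies $|\bigcup_{n\in S}E_n|<1$. By independence, $S\in\mathcal I$.

In the coordinate $S$ the net is eventually $(1_{R_{n_\alpha}})$, which is not Cauchy in measure. This is a contradiction. ∎

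A *Fatou topology* $\tau$ on an Archimedean vector lattice $E$ is a Hausdorff linear topology with a base at $0$ of solid order closed sets. Its *carrier* $C_\tau$ is the union of the sets $(\bigcap_nV_n)^d$, taken over all sequences of solid neighbourhoods of $0$ with $V_{n+1}+V_{n+1}\subset V_n$.

An *embedded sequence* of a net is a sequence of its terms with increasing indices, strictly increasing if there is no largest index. Say that $\tau$ has the *embedded sequence property* if every convergent net has an embedded sequence that uo-converges to the same limit. By [DJ, Theorem 5.4], this holds if $C_\tau=E$. Remark 5.7 of [DJ] asks about the converse.

**Proposition 7.2.** *The converse holds if every band of $E$ is a projection band, in particular if $E$ is Dedekind complete. It fails in general.*

*Proof.* Let $\mathcal N$ be the family of intersections $\bigcap_nV_n$ as above in which all $V_n$ are order closed. Its members are bands, and each neighbourhood of $0$ contains one. By diagonalisation, $\mathcal N$ is stable under countable intersections.

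Suppose that every band $N$ has a band projection $P_N$, and let $0\le x\notin C_\tau$. Then $P_Nx>0$ for all $N\in\mathcal N$. The net $(P_Nx)$, directed by reverse inclusion, converges to $0$. But any sequence $(P_{N_k}x)$ is bounded below by $P_{\bigcap_kN_k}x>0$, and so is not uo-null. This proves the first assertion.

For the second, let $\Gamma$ be uncountable. Give $E=c_0(\Gamma)+\mathbb R\mathbf1$ the topology of uniform convergence on countable sets. In $E$, uo-convergence is pointwise convergence, so this is a Fatou topology. Every countable intersection of neighbourhoods of $0$ contains some unit vector $e_\gamma$. Hence $\mathbf1\notin C_\tau$.

Let $f_\alpha=g_\alpha+c_\alpha\mathbf1\to0$, with $g_\alpha\in c_0(\Gamma)$. We may assume that there is no largest index. Fix a countably infinite set $D_0\subset\Gamma$. Choose $\alpha_1<\alpha_2<\cdots$ so that
$$|f_{\alpha_n}|\le1/n\quad\text{on}\quad D_0\cup\bigcup_{k<n}\operatorname{supp}g_{\alpha_k}.$$
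Since $D_0$ is infinite, $|c_{\alpha_n}|\le1/n$. Thus $f_{\alpha_n}\to0$ pointwise both on $\bigcup_k\operatorname{supp}g_{\alpha_k}$ and on its complement. So the embedded sequence property holds. ∎

In this example each $\alpha_n$ can be chosen beyond any prescribed index. So even the stronger selection property of [DJ, Theorem 4.1] does not force a full carrier.
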